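# Beam-dump limits on Earth-scale decay lengths: NuCal meets the neutral kaon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark particle $X$ emitted in a rare kaon decay may travel hundreds of kilometers before it decays. A recent proposal to look for such particles from the LHC in KM3NeT/ORCA would reach at best ${\rm BR}(K_S^0\to XX)\simeq6\times10^{-4}$ in Run 3 and $1.3\times10^{-5}$ at the HL-LHC. We show that existing data go much further. We derive an analytic lower bound on the number of $X$ decays behind a proton dump, uniform in $m_X$ and valid for any $K_S^0$–$K_L^0$ interference. With the NuCal data it gives ${\rm BR}(K_S^0\to XX)\,{\rm BR}(X\to e^+e^-,\gamma\gamma)<3.3\times10^{-9}$ at 95% C.L. for a decay length of 400 km at 1 GeV, or $1\times10^{-8}$ with conservative inputs. This is about five orders of magnitude below both the missing-energy limit and the Run 3 projection. For every lifetime, it leaves fewer than $10^{-2}$ such events for ORCA at the HL-LHC.

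## I. Introduction

Decays of the $K_S^0$ into particles beyond the Standard Model are poorly constrained. The direct limit is ${\rm BR}(K_S^0\to{\rm invisible})<8.4\times10^{-4}$ from BESIII [2], and summing the known modes gives an indirect estimate of $1.1\times10^{-4}$ [3]. Min and Yin [1] recently pointed out that a long-lived $X$ produced in such decays at the LHC could decay inside KM3NeT/ORCA, 382 km away. They found that Run 3 would be competitive with BESIII and that the HL-LHC would go beyond it.

In this paper, we show that the same parameter space can be tested far more sensitively with a small detector close to an intense source. Only a tiny fraction of the particles decay there, but the solid angle and the forward boost more than compensate. The $K_S^0$ is especially well suited to a beam dump, because it often decays before it is absorbed.

Constraining meson decays with old fixed-target data is an established method. Gninenko applied it to $\pi^0\to\gamma X$ [4], and Blümlein and Brunner to dark photons at NuCal [5]. The closest work to ours is that of Hostert, Kaneta and Pospelov [6] and of Altmannshofer, Lehmann and Profumo [7]. They estimated beam-dump rates for dark-particle pairs from neutral kaons in models of the KOTO excess. Kaon decays to axions in the CHARM dump were simulated in Ref. [8]. Limits on branching ratio versus lifetime for charged kaons have been obtained from accelerator neutrino experiments [9] and from atmospheric data [10]. To our knowledge, no such limit has been given for $K_S^0\to XX$.

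We derive this limit, together with one on $K_S^0\to\pi^0X$, from an inequality that can be evaluated by hand. No simulation is used. We then compare it with the ORCA projection at all lifetimes.

## II. Basics and Geometry

We begin with the formulas that do not depend on how $X$ is produced. A particle of mass $m_X$, width $\Gamma_X$ and momentum $k$ has the decay length

$$
\lambda_X=\frac{k}{m_X\Gamma_X}\equiv\lambda_1\,\frac{k}{\rm GeV}. \tag{1}
$$

Our reference value is $\lambda_1=\lambda_0\equiv400$ km, or $\sqrt{m_X\Gamma_X}=2.2\times10^{-11}$ GeV. Since $e^x-1\ge x$, the probability to decay between the distances $L$ and $L+\ell$ satisfies

$$
e^{-L/\lambda_X}\left(1-e^{-\ell/\lambda_X}\right)\ge\frac{\ell}{\lambda_X}\,e^{-(L+\ell)/\lambda_X}. \tag{2}
$$

At a fixed large $\lambda_X$, the rate in a detector of solid angle $\Omega$ is therefore proportional to $\ell\Omega\simeq V/L^2$. Nothing is gained by moving the detector out to $L\simeq\lambda_X$. Table I shows that two past experiments exceed the LHC–ORCA configuration by this measure, even before the forward boost is included.

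| Source → detector | Collisions | $\ell\Omega$ (m) | Product (m) |
|---|---|---|---|
| LHC Run 3 → ORCA | $5.5\times10^{16}$ | $1.1\times10^{-5}$ | $6\times10^{11}$ |
| HL-LHC → ORCA | $5\times10^{17}$ | $4.8\times10^{-5}$ | $2\times10^{13}$ |
| SPS → CHARM | $2.4\times10^{18}$ | $1.1\times10^{-3}$ | $3\times10^{15}$ |
| U70 → NuCal | $1.71\times10^{18}$ | $1.6\times10^{-2}$ | $3\times10^{16}$ |

*Table I. Exposure to very long-lived particles. The LHC rows use the luminosities and volumes of Ref. [1] and an inelastic cross section of 80 mb.*

NuCal [5,11] dumped 68.6 GeV protons on iron. Its fiducial region had $L=64$ m and $\ell=23$ m, and we use the cone $\theta<\theta_{\max}=1.3/87$ of Ref. [5]. Thus $\Omega=7.01\times10^{-4}$ and $\langle\theta^2\rangle=1.12\times10^{-4}$. CHARM [12] serves as a cross-check, and its geometry is given in Appendix B.

We label a kaon of mass $M$ by its transverse momentum $\mathbf p_T$ and by $P=(E+p_z)/2$. The number produced per proton is $F(P,p_T)\,d^2p_T\,dP/P$, where $F=\sigma_{\rm inel}^{-1}E\,d^3\sigma/d^3p$. In the range used here, the light-cone momenta of the kaon and of $X$ equal their ordinary momenta to better than 1%, and we identify them.

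Our limits rest on three physical inputs.

1. **Production.** The $K^-$ yield follows the fit to proton–nucleus data by Bonesini et al. [13]. The $K^+$, $K^0$ and $\bar K^0$ yields are each at least as large. For the neutral kaons this is the quark-counting relation $N_{\bar K^0}=N_{K^-}$, $N_{K^0}=(N_{K^+}+N_{K^-})/2$ underlying Eq. (8) of Ref. [13].
2. **Absorption.** The kaon absorption length is at least that of a nucleon, as measured in Ref. [14]. The latter is $\Lambda=16.77$ cm in iron and $15.32$ cm in copper [15].
3. **Detection.** As in Ref. [1], $X$ does not interact on its way to the detector. Its decays are selected with the published efficiencies.

Appendix A shows that the first input implies

$$
F(P,p_T)\ge F_0(P)\,e^{-bp_T^2}\qquad\text{for }p_T\le M+P\theta_{\max}, \tag{3}
$$

with an explicit function $F_0$ and with $b=4.5\ {\rm GeV}^{-2}$ at NuCal.

## III. Dark particles from rare kaon decays: NuCal meets the $K_S^0$

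We consider $K\to XY$, where $Y=X$, $\pi^0$ or $\mu$, and denote by $n_X$ the number of $X$ particles per decay.

**a. Decay inside the dump.** A neutral kaon is absorbed on a time scale comparable to $\tau_S$. The $K_S^0$ and $K_L^0$ amplitudes therefore interfere, and regeneration mixes them. We show in Appendix A that these effects cannot remove the signal. If at least $n$ kaons of each strangeness are produced with momentum $P$, the number of decays to $XY$ is at least $n\,\mathcal B\,f(P)$, where

$$
\mathcal B={\rm BR}(K_S^0\to XY)+\frac{\tau_S}{\tau_L}{\rm BR}(K_L^0\to XY),\qquad
f(P)=\frac{P_c}{P_c+P},\qquad P_c=\frac{M\Lambda}{c\tau_S}. \tag{4}
$$

The factor $f$ has the familiar form for competing decay and absorption. In iron $P_c=3.11$ GeV, so about a quarter of the 10 GeV kaons decay. Since $\mathcal B\ge{\rm BR}(K_S^0\to XY)$, a limit on $\mathcal B$ requires no assumption about the $K_L^0$ amplitude or the CP phases.

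**b. Kinematics.** Let $X$ carry the fraction $z$ of $P$. Then $k=zP$ and $\mathbf k_T=z\mathbf p_T+\mathbf q$, with

$$
q^2=z(1-z)M^2-(1-z)m_X^2-z\,m_Y^2 . \tag{5}
$$

The decay is isotropic in the kaon rest frame, so $z$ and the azimuth of $\mathbf q$ are uniformly distributed. We keep only decays with $z\ge1/2$ and $P\ge2k_0$, where $k_0$ is the detector threshold. All of them have $k\ge k_0$.

The direction of $X$ is $\boldsymbol\theta=\mathbf k_T/k$. At fixed $P$, $z$ and $\mathbf q$, we have

$$
\mathbf p_T=P\boldsymbol\theta-\mathbf q/z,\qquad d^2p_T=P^2d^2\theta . \tag{6}
$$

Equation (5) gives $q/z\le M$ for $z\ge1/2$, so Eq. (3) applies throughout the acceptance.

We now weight each $X$ with Eq. (2). The factor $P^2$ from Eq. (6), the measure $dP/P$ and the factor $1/k$ from the decay probability combine into $dP/z$. The number of selected decays therefore obeys

$$
N\ge N_p\,\epsilon\,n_X\,\mathcal B\,\mathcal B_{\rm vis}\,\frac{\ell\ {\rm GeV}}{\lambda_1}\,e^{-d/\lambda_1}
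\int_{2k_0}dP\,f F_0\int_\Omega d^2\theta
\left\langle\frac{\Theta(z-\frac12)}{z}\,e^{-b|P\boldsymbol\theta-\mathbf q/z|^2}\right\rangle . \tag{7}
$$

Here $N_p$ is the number of protons, $\epsilon$ is the efficiency, $\mathcal B_{\rm vis}$ is the branching ratio of $X$ into the selected final states, and $d=(L+\ell)\,{\rm GeV}/k_0$. The brackets denote the average over the kaon decay.

Averaged over the azimuth of $\mathbf q$ and over $\Omega$, the quantity $|P\boldsymbol\theta-\mathbf q/z|^2$ becomes $P^2\langle\theta^2\rangle+q^2/z^2$. Jensen's inequality then separates production from decay:

$$
N\ge\mathcal B\,\mathcal B_{\rm vis}\,\frac{C}{\lambda_1}\,e^{-d/\lambda_1},\qquad
C=N_p\,\epsilon\,n_X\,\ell\,\Omega\,G\,I\times{\rm GeV}, \tag{8}
$$

$$
I=\int_{2k_0}dP\,f(P)F_0(P)\,e^{-bP^2\langle\theta^2\rangle},\qquad
G=\left\langle\frac{\Theta(z-\frac12)}{z}\,e^{-bq^2/z^2}\right\rangle . \tag{9}
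$$

The daughter masses enter only through $G$. For $m_Y=m_X$, write $z=(1+\beta c)/2$ and $q=\frac12M\beta\sqrt{1-c^2}$. Here $\beta=\sqrt{1-4m_X^2/M^2}$, and $c$ is the cosine of the rest-frame decay angle. With $a=bM^2$,

$$
G=\int_0^1\frac{dc}{1+\beta c}\exp\left[-\frac{a\beta^2(1-c^2)}{(1+\beta c)^2}\right]\ \ge\ \int_0^1\frac{e^{-au}}{1+u}\,du . \tag{10}
$$

The inequality holds because $1/(1+\beta c)$ decreases with $\beta$ while $\beta/(1+\beta c)$ increases. The minimum is thus at $\beta=1$, where we substituted $u=(1-c)/(1+c)$. At NuCal $a=1.114$, and $G\ge0.445$ for every $m_X$. Unequal masses are treated in Appendix A.

**c. Detector efficiency.** NuCal selected isolated electromagnetic showers above $k_0=3$ GeV, which gives $d=29$ m. Reference [5] states an energy-independent efficiency $\epsilon=0.70$ for $X\to e^+e^-$ above this threshold. The selection was designed for axion and light-Higgs decays [11], and we use the same efficiency for $X\to\gamma\gamma$.

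Reference [5] applied this efficiency to masses up to 135 MeV. We extend it to $M/2$ and quantify the effect of doing so in Sec. IV.

**d. Results.** Appendix B gives $I=0.050\ {\rm GeV}^{-1}$ for NuCal. For $K_S^0\to XX$, Eq. (8) yields

$$
C=(1.71\times10^{18})(0.70)(2)(23\ {\rm m})(7.01\times10^{-4})(0.445)(0.050)=8.6\times10^{14}\ {\rm m}. \tag{11}
$$

The data exclude more than 7.1 signal events at 95% C.L. (Sec. IV). Hence

$$
\boxed{\ {\rm BR}(K_S^0\to XX)\,{\rm BR}(X\to e^+e^-,\gamma\gamma)<B_0\,\frac{\lambda_1}{400\ {\rm km}}\,e^{29\,{\rm m}/\lambda_1},\qquad B_0=3.3\times10^{-9}.\ } \tag{12}
$$

For $\mathcal B_{\rm vis}=1$, this improves on BESIII for $1.2\ {\rm m}<\lambda_1<10^8$ km, by a factor $2.5\times10^5$ at 400 km. It reaches $7\times10^{-13}$ at $\lambda_1=29$ m. Table II lists the other channels.

| Channel | $X$ decay | Data | $C$ (m) | $B_0$ |
|---|---|---|---|---|
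| $K_S^0\to XX$ | $e^+e^-,\gamma\gamma$ | NuCal | $8.6\times10^{14}$ | $3.3\ (9.9)\times10^{-9}$ |
| $K_S^0\to\pi^0X$, $m_X=m_{\pi^0}$ | $e^+e^-,\gamma\gamma$ | NuCal | $4.3\times10^{14}$ | $6.6\ (20)\times10^{-9}$ |
| $K_S^0\to\pi^0X$ | $e^+e^-,\gamma\gamma$ | NuCal | $2.9\times10^{14}$ | $9.8\ (29)\times10^{-9}$ |
| $K^\pm\to\mu^\pm X$ | $e^+e^-,\gamma\gamma$ | NuCal | $4.3\times10^{12}$ | $6.6\ (20)\times10^{-7}$ |
| $K_S^0\to XX$ | $\gamma\gamma$ | CHARM | $1.9\times10^{14}$ | $6.3\ (13)\times10^{-9}$ |
| $K_S^0\to XX$ | $\mu^+\mu^-$ | CHARM | $3.2\times10^{14}$ | $3.8\ (7.6)\times10^{-9}$ |

*Table II. 95% C.L. limits on the product of branching ratios at $\lambda_1=400$ km, for $m_X<M/2$. Parentheses give the conservative scenario of Sec. IV. The lifetime dependence is that of Eq. (12), with $d=103$ m for CHARM.*

The second row addresses the window at $m_X\simeq m_{\pi^0}$ noted in Ref. [1]. That work adopted $0.3$ as the existing limit and informally estimated $4\times10^{-4}$ from KLOE data. For a pure $\Delta I=1/2$ transition, isospin [16] and searches for $K^+\to\pi^+X$ constrain this mode more strongly than we do, but our limit does not need that assumption.

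By Eq. (4), the first row also bounds ${\rm BR}(K_L^0\to XX)\,\mathcal B_{\rm vis}$ by $1.9\times10^{-6}$ at 400 km.

The charged-kaon row uses $P_c=0.0223$ GeV, so $f$ is at least $7.17\times10^{-3}$ times its neutral value. It counts both charges and neglects energy loss and multiple scattering. Neutrino near detectors are better suited to charged kaons [9], and we include this row only for comparison with ORCA.

**e. Comparison with ORCA.** We take $X\to e^+e^-$, the benchmark of Ref. [1]. The yield computed there has the form

$$
N_{\rm ORCA}={\rm BR}\int d\nu\,\frac{e^{-L/\lambda_X}}{\lambda_X}. \tag{13}
$$

The positive measure $\nu$ does not depend on the lifetime, and it is supported on $381\ {\rm km}<L<390\ {\rm km}$ and $1\ {\rm GeV}\le k\le7\ {\rm TeV}$. The integrand decreases with $\lambda_1$ for $\lambda_1>390$ km, so the optimal lifetime has $\lambda_1<\lambda_0$.

At the optimum, Ref. [1] finds 4.20 events in Run 3 and 197 at the HL-LHC for ${\rm BR}(K_S^0\to XX)=8.4\times10^{-4}$. The maximal yields per unit branching ratio are thus $\hat N=5.0\times10^3$ and $2.35\times10^5$. Without any background, the three-event reaches are $6.0\times10^{-4}$ and $1.3\times10^{-5}$. Our $B_0$ is lower by factors of $1.8\times10^5$ and $3.9\times10^3$.

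The comparison extends to all lifetimes. At $\lambda_1=\lambda_0$, the exponential in Eq. (13) exceeds $e^{-1}$. It follows that $\int d\nu\,({\rm GeV}/k)\le e\,\lambda_0\hat N$. For any $\lambda_1$, we also have $L/\lambda_X\ge54\ {\rm m}/\lambda_1$, because $k\le7$ TeV. Inserting Eq. (12), we obtain

$$
N_{\rm ORCA}\le e\,\hat N\,{\rm BR}\,\frac{\lambda_0}{\lambda_1}\,e^{-54\,{\rm m}/\lambda_1}\le e\,\hat N B_0 . \tag{14}
$$

The lifetime drops out because even the fastest LHC particle needs more proper time to reach ORCA than the slowest accepted particle needs to cross NuCal. Table III gives the resulting maximal yields. None reaches the three events needed for a background-free limit.

| Channel | Run 3 | HL-LHC |
|---|---|---|
| $K_S^0\to XX$ | $4.5\ (13)\times10^{-5}$ | $2.1\ (6.3)\times10^{-3}$ |
| $K^\pm\to\mu^\pm X$ | $0.008\ (0.024)$ | $0.38\ (1.1)$ |

*Table III. Largest ORCA signal allowed by NuCal at any lifetime. For $K^\pm$ we use the 4.97 and 233 events found in Ref. [1] for ${\rm BR}=1.1\times10^{-3}$.*

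## IV. Background estimation and uncertainties

### A. Observed events

NuCal required an electromagnetic energy above 3 GeV, a hadronic energy below 1.5 GeV, and an angle to the beam below 50 mrad. Five of its 3880 reconstructed events passed, while 3.5 were expected from neutrino interactions. The 95% C.L. limit is 10.6 events in total, or 7.1 signal events [5]. CHARM observed no candidate [12], which gives a limit of 3.0 events.

### B. Kaon flux

The fit of Ref. [13] describes its data to about 10%, and its neutral-kaon relation agrees with measurements to about 15%. Applying it to NuCal also involves scaling from beryllium to iron and from 400–450 GeV to 68.6 GeV. We have two checks on this.

First, NA61/SHINE measured $K_S^0$ production in $pp$ collisions at 40 and 80 GeV [17], on either side of the NuCal energy. At four points covering the momenta that dominate $I$, the measured densities are 1.4–1.8 times our $F_0$ (Appendix B). An excess is expected, since $K_S^0$ production includes the more abundant $K^0$.

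Second, CHARM ran at 400 GeV and needs no energy scaling. Its limit is within a factor of two of Eq. (12).

Several positive contributions are also omitted: kaons from secondary interactions, decays with $z<1/2$ or $P<2k_0$, and the excess of $K^0$ over $\bar K^0$.

We do not have a full error budget. Instead, we define a *conservative* scenario that halves the kaon yield and subtracts no background. It weakens the NuCal limits by a factor $2\times10.6/7.1=3.0$ and the CHARM limits by a factor of 2.

### C. Heavier masses and other final states

For $m_X>135$ MeV, the opening angle of the decay can exceed the range covered in Ref. [5]. To remain within that range, one can impose $m_X/k\le0.045$. This raises the lower end of the integral $I$ from 6 GeV to at most 11.1 GeV, and weakens the limits for these masses by at most a factor of about 3.

A weaker bound holds for any other final state. Suppose that a decay with $k>3$ GeV gives a reconstructed NuCal event with probability $\epsilon'$. Attributing all 3880 events to the signal allows $4.0\times10^3$ events, so that

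$$
B_0=1.3\times10^{-6}/\epsilon' . \tag{15}
$$

This improves on the background-free Run 3 reach if $\epsilon'>0.3\%$, and on the HL-LHC reach if $\epsilon'>11\%$. We have not determined $\epsilon'$ for other final states.

## V. Conclusions and discussion

We have obtained limits on $K_S^0\to XX$ and $K_S^0\to\pi^0X$ from existing beam-dump data. For an $X$ that decays to electrons or photons with a decay length of 400 km at 1 GeV, branching ratios above $3\times10^{-9}$ and $1\times10^{-8}$, respectively, are excluded. For $K_S^0\to XX$, this turns a projected sensitivity into a limit about five orders of magnitude stronger than the Run 3 reach of Ref. [1]. It is also more than three orders of magnitude stronger than the HL-LHC reach. Both statements hold in the conservative scenario.

These results are a reinterpretation of published event counts, subject to the three inputs of Sec. II. Like the ORCA search, and unlike the BESIII limit, they require $X$ to decay visibly. We have not treated pions or the $\eta$, $\eta'$, $\omega$ and $\phi$ mesons, and our argument does not apply to parents too heavy to be produced in a dump.

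Further progress on the $K_S^0$ is most likely to come from neutrino near detectors. They have collected about $10^{21}$ protons on thin targets, from which many kaons escape before being absorbed. Equation (8) applies there with the appropriate $f$, once the efficiency for this signal is known.

## Appendix A: Lower bounds on the flux

**1. Neutral kaons in matter.** At fixed momentum, let $\rho(t)$ be the density matrix in the $(K^0,\bar K^0)$ basis, as a function of proper time. It obeys

$$
\dot\rho=\mathcal L\rho\equiv-i[\hat M,\rho]-\tfrac12\{\hat\Gamma,\rho\}+\sum_j\left(J_j\rho J_j^\dagger-\tfrac12\{J_j^\dagger J_j,\rho\}\right). \tag{A1}
$$

The Hermitian matrix $\hat M$ contains mixing and the forward-scattering potentials, and $\hat\Gamma$ contains decay and absorption. The operators $J_j$ describe elastic scattering on nuclei. They are diagonal because strangeness is conserved. We neglect the accompanying momentum transfer, of order 0.1 GeV, against $b^{-1/2}\simeq0.5$ GeV. We also neglect CP violation in mixing, a relative effect of order $10^{-3}$.

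The second input of Sec. II gives

$$
\hat\Gamma\le\Gamma_*\mathbb 1,\qquad \Gamma_*=\frac{1}{\tau_S}+\frac{P}{M\Lambda}.
$$

This remains true if the dump has gaps or a reduced density. Since the $J_j$ are diagonal, $\mathcal L\mathbb 1=-\hat\Gamma$. The matrix $\sigma=\rho-n\,e^{-\Gamma_*t}\mathbb 1$ therefore satisfies

$$
\dot\sigma=\mathcal L\sigma+n\,e^{-\Gamma_*t}\,(\Gamma_*\mathbb 1-\hat\Gamma). \tag{A2}
$$

Strong production gives a diagonal $\rho(0)$ with both entries at least $n$, so $\sigma(0)\ge0$. The source term is positive semidefinite, and the evolution generated by $\mathcal L$ preserves positivity. Hence $\sigma(t)\ge0$ at all times.

The decay rate to $XY$ is ${\rm Tr}(\hat\Gamma_{XY}\rho)$, where $\hat\Gamma_{XY}\ge0$ and

$$
{\rm Tr}\,\hat\Gamma_{XY}=\Gamma(K_S^0\to XY)+\Gamma(K_L^0\to XY)=\mathcal B/\tau_S .
$$

Integrating over $t$ gives at least $n\mathcal B/(\tau_S\Gamma_*)=n\mathcal Bf$ decays, which proves Eq. (4).

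**2. Kaon spectrum.** Equations (3), (5), (9) and (10) and Table 2 of Ref. [13] give, for $K^-$ production on a nucleus of mass number $A$,

$$
E\frac{d^3\sigma}{d^3p}=\left(\frac{A}{9.01}\right)^{\alpha}S(x_R)\,h(u),\qquad
S(x)=6.73\,(1-x)^{5.62}x^{-0.444}\ \frac{\rm mb}{{\rm GeV}^2}, \tag{A3}
$$

$$
h(u)=\left(1+u+\tfrac12u^2\right)e^{-u},\qquad u=5.04\,x_R^{-0.121}p_T,
$$

$$
\alpha=(0.74-0.55x_F+0.26x_F^2)(0.98+0.21p_T^2).
$$

Momenta are in GeV. If $y_0$ is the rapidity of the nucleon–nucleon center of mass and $m_T^2=M^2+p_T^2$, the scaling variable is

$$
x_R=\frac{E^*}{E^*_{\max}}=\frac{1}{E^*_{\max}}\left(Pe^{-y_0}+\frac{m_T^2e^{y_0}}{4P}\right). \tag{A4}
$$

This equals $P/66.2+0.552\,m_T^2/P$ for NuCal and $P/397.6+0.536\,m_T^2/P$ for CHARM. We bound the three factors of Eq. (A3) in turn.

- The function $S$ is decreasing and $x_R$ increases with $p_T$. Hence $S(x_R)\ge S(\bar x)$, where $\bar x$ is Eq. (A4) evaluated at $p_T=M+P\theta_{\max}$.
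- We have $x_F\le\xi\equiv P/p_{\rm beam}$, and $\alpha$ decreases with $x_F$. The nuclear factor is thus at least $R=(A/9.01)^{0.98(0.74-0.55\xi+0.26\xi^2)}$.
- We have $-d\ln h/du=u/(2/u+2+u)\le u/(2+2\sqrt2)$, so $h\ge e^{-0.1036u^2}$. For $P\ge2k_0$, Eq. (A4) gives $x_R\ge0.113$ at NuCal and $x_R\ge0.038$ at CHARM. Thus $h\ge e^{-bp_T^2}$ with $b=4.5$ and $5.8\ {\rm GeV}^{-2}$, respectively.

This proves Eq. (3) with $F_0=R\,S(\bar x)/\sigma_{\rm inel}$. The values of $\Lambda$ in Sec. II correspond to $\sigma_{\rm inel}=702$ mb for iron and 769 mb for copper.

**3. Unequal masses.** By Eq. (5), the quantity averaged in $G$ is at least $z^{-1}e^{-a(1-z)/z}$ for $z\ge1/2$. For $a\ge1$ this increases with $z$, so $G\ge2e^{-a}\,{\rm Prob}(z\ge\frac12)$.

Let $r=m_Y^2/M^2$ and $r_X=m_X^2/M^2$. The variable $z$ is uniform on an interval with center $(1+r_X-r)/2$ and length $w$, where $w^2=1-2(r+r_X)+(r-r_X)^2$. If $r_X\ge r$, the probability is at least $1/2$. Otherwise it equals $\frac12[1-(r-r_X)/w]$, with $w^2\ge1-4r$. In both cases,

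$$
G\ge e^{-a}\left(1-\frac{r}{\sqrt{1-4r}}\right). \tag{A5}
$$

At NuCal this gives $G\ge0.299$ for $Y=\pi^0$ and $G\ge0.311$ for $Y=\mu$.

## Appendix B: Numerical data

Table IV lists the integrand of $I$. For NuCal, Simpson's rule gives $0.0508\ {\rm GeV}^{-1}$ and exponential interpolation gives $0.0506\ {\rm GeV}^{-1}$. We use $0.050\ {\rm GeV}^{-1}$. For CHARM, Simpson's rule gives $0.181\ {\rm GeV}^{-1}$, and we use $0.18\ {\rm GeV}^{-1}$. Momenta beyond the table are dropped.

| | $P$ | $\bar x$ | $S(\bar x)$ | $R$ | $F_0$ | $f$ | $e^{-bP^2\langle\theta^2\rangle}$ | Integrand $\times10^3$ |
|---|---|---|---|---|---|---|---|---|
| NuCal | 6 | 0.145 | 6.56 | 3.46 | 0.0323 | 0.341 | 0.982 | 10.84 |
| | 10 | 0.188 | 4.39 | 3.29 | 0.0205 | 0.237 | 0.951 | 4.63 |
| | 14 | 0.241 | 2.69 | 3.13 | 0.0120 | 0.182 | 0.906 | 1.98 |
| | 18 | 0.298 | 1.59 | 3.00 | 0.00676 | 0.147 | 0.850 | 0.846 |
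| | 22 | 0.356 | 0.900 | 2.87 | 0.00368 | 0.124 | 0.784 | 0.358 |
| | 26 | 0.415 | 0.490 | 2.77 | 0.00193 | 0.107 | 0.712 | 0.147 |
| | 30 | 0.474 | 0.253 | 2.67 | 0.00096 | 0.094 | 0.636 | 0.057 |
| CHARM | 10 | 0.060 | 16.7 | 4.02 | 0.0871 | 0.221 | 0.941 | 18.1 |
| | 15 | 0.064 | 15.8 | 3.97 | 0.0814 | 0.159 | 0.873 | 11.3 |
| | 20 | 0.072 | 14.2 | 3.92 | 0.0722 | 0.124 | 0.785 | 7.05 |
| | 25 | 0.083 | 12.5 | 3.87 | 0.0630 | 0.102 | 0.685 | 4.40 |
| | 30 | 0.094 | 11.1 | 3.82 | 0.0549 | 0.087 | 0.580 | 2.75 |
| | 35 | 0.106 | 9.74 | 3.77 | 0.0478 | 0.075 | 0.477 | 1.71 |
| | 40 | 0.118 | 8.60 | 3.73 | 0.0417 | 0.066 | 0.380 | 1.05 |

*Table IV. Inputs to Eq. (9). Here $P$ is in GeV, $S$ is in mb/GeV², and $F_0$ and the integrand are in GeV⁻².*

CHARM used a copper dump, for which $P_c=2.84$ GeV. Its decay volume was 35 m long and $3\times3\ {\rm m}^2$ in section, at 480 m from the dump and 5 m off axis [12,18]. The directions that cross its whole length satisfy $3.5/480<\theta_x<6.5/515$ and $|\theta_y|<1.5/515$. They give $\Omega=3.10\times10^{-5}$, $\langle\theta^2\rangle=1.04\times10^{-4}$ and $\theta_{\max}=0.013$. Equation (10) gives $G\ge0.398$.

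Following Ref. [8], we take $k_0=5$ GeV, with $\epsilon=0.51$ for photons and $0.85$ for muons. We do not correct further for daughters that leave through the sides of the volume. The CHARM rows of Table II are therefore less firm than the NuCal rows, and neither Eq. (12) nor Eq. (14) uses them.

Table V gives the flux check of Sec. IV. It uses the bin $p_T<0.2$ GeV of Table 2 in Ref. [17]. Each point is mapped to the NuCal momentum with the same $P/p_{\rm beam}$.

| $p_{\rm beam}$ (GeV) | $y^*$ | $10^3\,d^2n/dy\,dp_T$ | Measured $F$ | Equivalent $P$ | $F_0$ |
|---|---|---|---|---|---|
| 40 | 0.5 | 26.5 | 0.042 | 6.8 | 0.030 |
| 80 | 1.0 | 23.6 | 0.038 | 7.9 | 0.026 |
| 40 | 1.0 | 16.6 | 0.026 | 11.1 | 0.018 |
| 80 | 1.5 | 15.5 | 0.025 | 13.0 | 0.014 |

*Table V. Measured $K_S^0$ densities in $pp$ collisions, compared with the density used for NuCal. All entries are in GeV units.*
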